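\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nil}{\mathcal{S}\mathrm{pc}_p^{\mathrm{nil}}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cCAlg}{\mathrm{cCAlg}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Cob}{\mathrm{Cobar}}
\newcommand{\Free}{\mathrm{Free}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\aug}{\mathrm{aug}}
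\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\limone}{{\textstyle\lim^1}}

\title{$\E_n$-coalgebras and $p$-adic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a separably closed field of characteristic $p$. For every $n$ we determine which nilpotent $p$-complete spaces are modelled fully faithfully by their $\E_n$-coalgebra of $k$-chains. They are exactly the $(n-1)$-truncated spaces for which $\pi_{n-1}$ has bounded $p$-torsion; no finite type assumption is made. We also describe the essential image, both for finite $n$ and for $n=\infty$. This refines the fully faithfulness theorem of Bachmann and Burklund, and extends their characterization theorem from simply connected to nilpotent spaces.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

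Rational homotopy types can be described by strictly commutative algebra. At a prime $p$ commutativity only holds up to coherent homotopy, and Mandell \cite{Man} showed that these homotopies carry all the information: the $\E_\infty$-algebra of $\overline{\F}_p$-cochains is a fully faithful model for nilpotent $p$-complete spaces of finite type. Bachmann and Burklund \cite{BB} removed the finite type hypothesis by passing to chains. They proved that for a separably closed field $k$ of characteristic $p$ the functor
\[ k[-]\colon \Nil\to\cCAlg_k \]
from nilpotent $p$-complete spaces to $\E_\infty$-coalgebras is fully faithful, and they described the image of the simply connected spaces. Related work changes the coefficient ring \cite{Rie,BS} or supplies point-set models \cite{PRY}.

These theorems leave two questions open. The first is how much commutativity is needed. Mandell suggested that partial information about a space should require less than an $\E_\infty$-structure \cite{ManTalk}. No finite level suffices for all spaces, because the cochains on an $n$-fold suspension form a trivial $\E_n$-algebra \cite{HL}. The second question is what the image of all of $\Nil$ is. In this paper we answer both.

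\begin{definition}
For $1\le n<\infty$ let $\mathcal S_n\subseteq\Nil$ be the full subcategory of spaces $Y$ such that, at every base point,
\begin{enumerate}
\item $\pi_jY$ is trivial for $j\ge n$, and
\item if $n\ge2$, the elements of $p$-power order in $\pi_{n-1}Y$ have bounded order.
\end{enumerate}
\end{definition}

\begin{theorem}[Fully faithfulness theorem]\label{thm:ff}
Let $k$ be separably closed of characteristic $p$, let $1\le n<\infty$ and let $Y\in\Nil$.
\begin{enumerate}
\item The map $Y\to\Map_{\E_n}(k,k[Y])$ is bijective on $\pi_j$ for $j\le n-2$.
\item The map $\Map(X,Y)\to\Map_{\E_n}(k[X],k[Y])$ is an equivalence for all spaces $X$ if and only if $Y\in\mathcal S_n$.
\end{enumerate}
Thus $\mathcal S_n$ is the largest full subcategory of $\Nil$ containing the point on which the chains functor to $\E_n$-coalgebras is fully faithful.
\end{theorem}

Since $\Map_{\E_\infty}=\lim_n\Map_{\E_n}$, the fully faithfulness theorem of \cite{BB} is the limit of part (1) as $n\to\infty$. Theorem \ref{thm:general} gives a version for spaces that are not nilpotent.

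\begin{remark}
The torsion condition is invisible in finite type. Let $n\ge2$ and $Y=K(\prod_r\Z/p^r,n-1)$. This space lies in $\mathcal S_{n+1}$ but not in $\mathcal S_n$. By Theorem \ref{thm:general}(1), applied to the tower in Step (2) of the proof of Theorem \ref{thm:ff}, the map $Y\to\Map_{\E_n}(k,k[Y])$ is not even bijective on $\pi_{n-1}$. So the range in part (1) is also optimal.
\end{remark}

We turn to essential images. The homotopy groups of $E\in\cCAlg_k$ carry a natural Frobenius $\mathfrak F\colon\pi_iE\to\varphi^*\pi_iE$, where $\varphi$ is the Frobenius of $k$. The group $\pi_iE$ is called \emph{solvable} if it is spanned by the $v$ with $\mathfrak F(v)=1\otimes v$ \cite[\S3]{BB}.

\begin{theorem}[Characterization theorem, $n=\infty$]\label{thm:char-infty}
Let $k$ be separably closed of characteristic $p$. The chains functor is an equivalence between $\Nil$ and the category of those $E\in\cCAlg_k$ for which
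\begin{enumerate}
\item $E$ is connective,
\item $\pi_iE$ is solvable for all $i$, and
\item the space $\Map_{\E_\infty}(k,E)$ is nilpotent.
\end{enumerate}
If $\pi_0E=k$ and $\pi_1E=0$, then (3) follows from (1) and (2).
\end{theorem}

The last sentence recovers \cite[Theorem 1.3]{BB}. For finite $n$ we need an algebraic counterpart of being truncated. We call an $\E_n$-coalgebra $E$ \emph{connected} if it is connective and is equipped with a coaugmentation $k\to E$ which is bijective on $\pi_0$. Its $n$-fold cobar construction $\Cob^nE$ is the totalization of the $n$-fold cosimplicial object $(q_1,\dots,q_n)\mapsto E^{\otimes q_1\cdots q_n}$. We say that $E$ is \emph{$n$-\'etale} if $\Cob^n(k'\otimes_kE)\simeq k'$ for every field extension $k'/k$, the cobar construction being formed over $k'$.

\begin{theorem}[Automatic commutativity]\label{thm:auto}
For $n<m\le\infty$, the forgetful functor from connected $n$-\'etale $\E_m$-coalgebras to coaugmented $\E_n$-coalgebras is fully faithful, and its essential image does not depend on $m$. In particular, a connected $n$-\'etale $\E_{n+1}$-coalgebra refines uniquely to an $\E_\infty$-coalgebra.
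\end{theorem}

Such a coalgebra therefore has a Frobenius, determined by its coaugmented $\E_n$-structure. For $n\ge2$ one cannot replace $\E_{n+1}$ by $\E_n$ in the theorem (Example \ref{ex:noncomm}).

\begin{theorem}[Characterization theorem, $n<\infty$]\label{thm:char-n}
Let $k$ be separably closed of characteristic $p$. A connected $\E_n$-coalgebra $E$ is equivalent to $k[Y]$ for a pointed connected $Y\in\mathcal S_n$ if and only if
\begin{enumerate}
\item $E$ is $n$-\'etale and refines to a coaugmented $\E_{n+1}$-coalgebra,
\item $\pi_iE$ is solvable for $i<n$, and
\item the space $\Map_{\E_n}(k,E)$ is nilpotent.
\end{enumerate}
If $\pi_1E=0$, then (3) follows from (1) and (2).
\end{theorem}

In both characterization theorems, (1) and (2) alone imply that each component of $E$ is the chains on a tower of spaces. We do not decide when such a tower comes from a single non-nilpotent space.

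The closest earlier result for finite $n$ that we know of is due to P\'al and Quick, who recover a pro-$p$ group from the augmented $\E_2$-algebra of its continuous cochains \cite[Theorem 7.18]{PQ}. Theorem \ref{thm:auto} is similar in spirit to Ramzi's theorem that homotopy commutative separable algebras are uniquely $\E_\infty$ \cite{Ram}. We use the $\E_\infty$ results of \cite{BB} as input and do not reprove them. The proof of Theorem \ref{thm:ff} has three steps.
\begin{enumerate}
\item The chains on an $(n-1)$-truncated space built from $\F_p$-vector spaces are $n$-\'etale. An Eckmann--Hilton argument then identifies their $\E_n$-points with their $\E_\infty$-points.
\item For an $(n-1)$-connected space, the space of $\E_n$-points is $(n-1)$-connected, and its $n$-fold loop space underlies a $k$-module.
\item A general space is approximated by a tower of extensions of these two kinds. Because $k$ is infinite-dimensional over $\F_p$, the contributions from (2) can only match the homotopy groups of the space if they are pro-trivial.
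\end{enumerate}

\subsection*{Outline}
In \S\ref{sec:pro} and \S\ref{sec:towers} we collect facts about pro-objects and towers of spaces. In \S\ref{sec:etale} we study \'etale algebras and prove Theorem \ref{thm:auto}. Steps (1) and (2) occupy \S\ref{sec:trunc} and \S\ref{sec:conn}. The remaining theorems are proved in \S\ref{sec:main}.

\subsection*{Acknowledgements}
Three ideas are taken from \cite{BB}: working with pro-truncated modules, using polynomiality to reach infinite-dimensional vector spaces, and the resolution in Proposition \ref{prop:resolution}. The filtered cell attachments in \S\ref{sec:conn} follow a method of \cite{GKRW}.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories. The field $k$ is separably closed of characteristic $p>0$. Unless stated otherwise, $1\le n<\infty$.
\item A space is $p$-complete if it is local for $\F_p$-homology. Nilpotent spaces need not be connected.
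\item We write $k[X]$ for chains and $\tilde k[X]$ for reduced chains. Homology has coefficients in $\F_p$ unless others are shown.
\item For an augmented algebra $A$ we put $\Br A=\one\otimes_A\one$. On augmented commutative algebras this is the suspension functor, so it preserves colimits.
\item We abbreviate Mittag-Leffler to ML.
\end{enumerate}

\section{Pro-objects}\label{sec:pro}

Let $\Mod_k^b$ be the category of $k$-modules with finitely many nonzero homotopy groups, of arbitrary dimension. Working in a larger universe, put
\[ \C=\mathrm{Ind}((\Mod_k^b)^{\mathrm{op}})=\mathrm{Pro}(\Mod_k^b)^{\mathrm{op}}. \]
This is a stable, presentably symmetric monoidal category, with unit $\one$. For a bounded below module $M$ let $M^\circ\in\C$ be the pro-object $\{\tau_{\le s}M\}$. The contravariant functor $(-)^\circ$ is exact, fully faithful and symmetric monoidal \cite[Lemma 5.9 and proof of Lemma 5.10]{BB}. It turns $\E_n$-coalgebras into $\E_n$-algebras. Note that $\Sigma(M^\circ)=(\Sigma^{-1}M)^\circ$ and $\Map(M^\circ,\one)=\Omega^\infty M$.

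For $n\le\infty$ and an $\E_n$-algebra $A$ in $\C$, put $R_nA=\Map_{\E_n}(A,\one)$. For a space $Y$ put $A(Y)=k[Y]^\circ$ and $R_nY=R_nA(Y)$. The coalgebra $k[X]$ is the colimit of the constant diagram $k$ indexed by $X$, so
\begin{equation}\label{eq:maps}
\Map_{\E_n}(k[X],k[Y])\simeq\Map(X,R_nY).
\end{equation}

An object $X=\colim M_\lambda^\circ$ of $\C$ has homotopy pro-groups $\{\pi_iM_\lambda\}$. For bounded $N$ we have
\[ \pi_0\Map(N^\circ,X)=\bigoplus_i\colim_\lambda\mathrm{Hom}(\pi_iM_\lambda,\pi_iN). \]
Hence equivalences in $\C$ are detected by pro-isomorphisms on homotopy groups. Let $\C^{\ge d}$ consist of the objects whose homotopy pro-groups vanish in degrees below $d$. These are the filtered colimits of objects $M^\circ$ with $M$ $d$-connective. The subcategory $\C^{\ge d}$ is closed under extensions and filtered colimits, and
\[ \Sigma\C^{\ge d}=\C^{\ge d-1},\qquad \C^{\ge a}\otimes\C^{\ge b}\subseteq\C^{\ge a+b}. \]
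Mapping in from the objects $N^\circ$ shows that a tower in $\C$ whose $s$th term lies in $\C^{\ge s}$ has limit zero.

\begin{lemma}\label{lem:nakayama}
Let $B$ be an augmented $\E_1$-algebra in $\C$ with augmentation ideal $J\in\C^{\ge d}$, where $d\ge1$. Let $M\in\C^{\ge a}$ be a right and $N\in\C^{\ge b}$ a left $B$-module.
\begin{enumerate}
\item $M\otimes_BN\in\C^{\ge a+b}$.
\item If $\one\otimes_BN=0$, then $N=0$.
\item The augmentation ideal of $\Br B$ lies in $\C^{\ge d-1}$, and it vanishes only if $J=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bar filtration of $M\otimes_BN$ has quotients $M\otimes(\Sigma J)^{\otimes q}\otimes N$, which gives (1). In (2) we have $N\simeq J\otimes_BN\in\C^{\ge b+1}$, and we iterate. For (3), the augmentation ideal of $\Br B$ is $\Sigma(\one\otimes_BJ)$.
\end{proof}

\begin{lemma}[Dwyer]\label{lem:EM}
Let $F\to Y\to Z$ be a fiber sequence with $Y$ and $Z$ connected, such that $\pi_1Z$ acts nilpotently on $H_i(F)$ for all $i\ge0$. Then $A(Y)\otimes_{A(Z)}\one\simeq A(F)$.
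\end{lemma}

\begin{proof}
The skeleta of the bar construction correspond to the tower $\{\mathrm{Tot}_t\,k[Y\times Z^\bullet]\}$. The strong convergence theorem of \cite{Dwy} says that $k[F]$ maps to this tower by a pro-isomorphism on each homotopy group.
\end{proof}

The hypothesis holds whenever $Y$ and $Z$ are nilpotent and $F$ is connected, and then $F$ is nilpotent too \cite[II.4, II.5.4]{BK}.

\section{Towers}\label{sec:towers}

A space is \emph{$\F_p$-nilpotent} if it is connected and nilpotent and each of its homotopy groups has finite $p$-power exponent. Such a space is $p$-complete. An \emph{$\F_p$-tower} for a pointed connected space $Y$ is a tower $\{Y_s\}$ of $\F_p$-nilpotent spaces under $Y$ such that each $H_i(Y)\to\{H_i(Y_s)\}$ is a pro-isomorphism. Equivalently, $A(Y)\simeq\colim A(Y_s)$. We use the following facts, the first three of which are from \cite[III.3, III.5, III.6 and Chapter VI]{BK}.
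\begin{itemize}
\item[(T1)] An $(n-1)$-truncated $\F_p$-nilpotent space is built from the point by finitely many principal fibrations with fibers $K(V,m)$, where $V$ is an $\F_p$-vector space and $1\le m<n$.
\item[(T2)] The Bousfield--Kan tower is a functorial $\F_p$-tower. The limit of any $\F_p$-tower for $Y$ is the Bousfield--Kan completion $\hat Y$. If $Y\in\Nil$, then $Y\simeq\hat Y$.
\item[(T3)] A map of towers of pointed connected spaces which is a pro-isomorphism on homotopy groups is a pro-isomorphism on homology and an equivalence on limits.
\item[(T4)] A tower of abelian groups $\{W_s\}$ is ML if and only if $\limone\bigoplus_{\mathbb N}W_s=0$ \cite{Emm}.
\end{itemize}
Recall also that ML towers of groups are closed under quotients, extensions and pro-isomorphisms. The limit of an ML tower surjects onto the stable images.

\begin{lemma}\label{lem:groups}
Let $\{T_s\}$ be a tower of nilpotent groups, each of finite $p$-power exponent. If $\{H_1(T_s)\}$ is pro-trivial, respectively ML, then so is $\{T_s\}$. Likewise, for any group $\pi$, a tower of nilpotent $\F_p[\pi]$-modules is ML if its tower of coinvariants is.
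\end{lemma}

\begin{proof}
Let $P_j$ denote the lower $p$-central series. The image of $P_jT_t$ in $P_jT_s/P_{j+1}T_s$ depends only on the image of $T_t$ in $T_s/P_2T_s=H_1(T_s)$. So each tower $\{P_jT_s/P_{j+1}T_s\}_s$ has the property in question, and by extension so does each $\{T_s/P_jT_s\}_s$. This suffices, because for fixed $s$ we have $P_jT_s=1$ for large $j$. For modules, use the filtration by powers of the augmentation ideal in the same way.
\end{proof}

\begin{lemma}\label{lem:hurewicz}
Let $\{G_s\}$ be a tower of pointed $\F_p$-nilpotent spaces. The least $m$ for which $\{\pi_mG_s\}$ is not pro-trivial equals the least $m$ for which $\{\tilde H_m(G_s)\}$ is not pro-trivial. For this $m$, if $\{H_m(G_s)\}$ is ML, then so is $\{\pi_mG_s\}$.
\end{lemma}

\begin{proof}
If the homotopy towers are pro-trivial below degree $m$, then by (T3) we may replace $G_s$ by its $(m-1)$-connected cover. Then $H_m(G_s)=H_1(\pi_mG_s)$, and Lemma \ref{lem:groups} applies.
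\end{proof}

\section{\'Etale algebras}\label{sec:etale}

We recall three facts about $\E_n$-algebras in a stable, presentably symmetric monoidal category.
\begin{itemize}
\item[(K1)] The trivial square-zero extension functor $X\mapsto\one\oplus X$, with values in augmented algebras, has a left adjoint $Q$. There are natural equivalences $Q\,\Free(X)\simeq X$ and $\Br^nA\simeq\one\oplus\Sigma^nQA$. See \cite{Fra} or \cite[\S2.3]{HL}.
\item[(K2)] The augmented $\E_n$-algebra $\one^{S^n}$ is the trivial square-zero extension $\one\oplus\Sigma^{-n}\one$ \cite[\S2.3]{HL}.
\item[(K3)] A map $f\colon A\to B$ has a centralizer $\mathfrak Z(f)$. This is an $\E_n$-algebra such that $\Map_{\E_n}(A',\mathfrak Z(f))$ is the fiber of $\Map_{\E_n}(A'\otimes A,B)\to\Map_{\E_n}(A,B)$ over $f$. Restriction to $A'$ gives a map $\mathfrak Z(f)\to B$, whose fiber is $\Sigma^{-n}\Der(A,B)$ \cite[Theorems 5.3.1.30 and 7.3.5.1]{HA}.
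\end{itemize}
Here $\Der(A,M)$ is the object of maps from the cotangent complex of $A$ to an $\E_n$-$A$-module $M$. It preserves limits in $M$. If $A$ acts on $M$ through an augmentation, then $\Der(A,M)$ is the internal hom from $QA$ to $M$.

\begin{definition}
An augmented $\E_n$-algebra $A$ in $\C$ is \emph{$n$-\'etale} if $\Br^nA\simeq\one$, or equivalently $QA=0$. An $\E_n$-algebra is \emph{everywhere $n$-\'etale} if it is $n$-\'etale for each of its $\E_n$-augmentations.
\end{definition}

\begin{lemma}\label{lem:etale-def}
A connected $\E_n$-coalgebra $E$ is $n$-\'etale if and only if $E^\circ$ is.
\end{lemma}

\begin{proof}
Write $k\oplus T_t$ for the $t$th partial totalization of the diagonal cosimplicial object $q\mapsto E^{\otimes q^n}$. Then $\Br^nE^\circ=\one\oplus\colim T_t^\circ$, while $\Cob^n(k'\otimes E)=k'\oplus\lim(k'\otimes T_t)$. If all towers $\{\pi_iT_t\}$ are pro-trivial, the last limit vanishes. Conversely, suppose that it vanishes for an extension of infinite degree. Then each $\{\pi_iT_t\}$ is ML by (T4) and has limit zero, so it is pro-trivial.
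\end{proof}

\begin{lemma}\label{lem:product}
Let $A$ be everywhere $n$-\'etale.
\begin{enumerate}
\item For every $\E_n$-algebra $B$, the map $R_n(B\otimes A)\to R_nB\times R_nA$ is an equivalence.
\item For maps of commutative algebras $B\leftarrow A\to\one$ there is a fiber sequence $R_n(B\otimes_A\one)\to R_nB\to R_nA$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $f\in R_nA$ we have $\mathfrak Z(f)\simeq\one$ by (K3). So the map in (1) is an equivalence on fibers over $R_nA$. For (2), the algebra $B\otimes_A\one$ is the realization of $B\otimes A^{\otimes\bullet}$, also as an $\E_n$-algebra. By (1), the functor $R_n$ takes this simplicial object to the cobar construction $R_nB\times(R_nA)^\bullet$, whose totalization is the fiber.
\end{proof}

\begin{lemma}\label{lem:two-of-three}
Let $F\to Y\to Z$ be a fiber sequence of pointed connected nilpotent spaces.
\begin{enumerate}
\item If $A(Z)$ is $n$-\'etale, then $\Br^nA(Y)\simeq\Br^nA(F)$.
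\item If $A(Y)$ is $n$-\'etale, then $\Br^nA(F)\simeq\Br^{n+1}A(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply $\Br^n$ to the pushout of commutative algebras in Lemma \ref{lem:EM}.
\end{proof}

\begin{lemma}\label{lem:central}
Let $A$ be an $n$-\'etale augmented $\E_n$-algebra, and let $B$ be an augmented $\E_{n+1}$-algebra with augmentation ideal $J\in\C^{\ge1}$. For every map $f\colon A\to B$ of augmented $\E_n$-algebras, $\mathfrak Z(f)\to B$ is an equivalence.
\end{lemma}

\begin{proof}
The category of left $B$-modules is $\E_n$-monoidal with unit $B$, and its forgetful functor to $\C$ is lax $\E_n$-monoidal. Every object is an $\E_n$-module over the unit. So every left $B$-module gives an $\E_n$-$B$-module in $\C$, and by restriction along $f$ an $\E_n$-$A$-module. This construction does not change underlying objects, so it preserves limits. It is natural in $B$. Hence if $B$ acts on a module through its augmentation, then so does $A$.

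Let $J^s$ be the $s$-fold tensor power of $J$ over $B$. The cofiber of $J^{s+1}\to J^s$ is $\one\otimes_BJ^s$, on which $B$ acts through its augmentation. Since $QA=0$, induction gives $\Der(A,B/J^s)=0$. By Lemma \ref{lem:nakayama} we have $J^s\in\C^{\ge s}$, so $B\simeq\lim B/J^s$. Therefore $\Der(A,B)=0$, and (K3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:auto}]
Let $\mathcal E$ be the full subcategory of augmented $\E_n$-algebras spanned by the $E^\circ$, where $E$ is a connected $n$-\'etale $\E_{n+1}$-coalgebra. It contains $\one$ as a zero object. It is closed under tensor products, because $\Br^n$ is symmetric monoidal.

We claim that $\otimes$ is the coproduct in $\mathcal E$. Let $A,A',B\in\mathcal E$, let $\epsilon$ be the augmentation of $A$, and let $f\in\Map^{\aug}(A,B)$. By (K3), the fiber of $\Map^{\aug}(A'\otimes A,B)\to\Map^{\aug}(A,B)$ over $f$ is the fiber of
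\[ \Map_{\E_n}(A',\mathfrak Z(f))\to\Map_{\E_n}(A',\mathfrak Z(\epsilon)) \]
over the augmentation of $A'\otimes A$. By Lemma \ref{lem:central} we have $\mathfrak Z(f)\simeq B$ and $\mathfrak Z(\epsilon)\simeq\one$. So restriction identifies this fiber with $\Map^{\aug}(A',B)$, which proves the claim.

Thus $\mathcal E$ is cocartesian monoidal, and $\mathrm{Alg}_{\E_j}(\mathcal E)\to\mathcal E$ is an equivalence for $1\le j\le\infty$ \cite[Proposition 2.4.3.9]{HA}. By additivity \cite[Theorem 5.1.2.2]{HA}, the source is the category of augmented $\E_{n+j}$-algebras whose underlying $\E_n$-algebra lies in $\mathcal E$. This is the opposite of the category of connected $n$-\'etale $\E_{n+j}$-coalgebras.
\end{proof}

\begin{example}\label{ex:noncomm}
Let $n\ge2$. Consider the cocommutative graded Hopf algebra
\[ H=k\langle h,x\rangle/(h^p-h,\ hx-xh-x), \]
with $h$ and $x$ primitive of degrees $0$ and $-2$. Its dual $H^\vee$ is a connective commutative algebra in $\E_1$-coalgebras, so $E=\Br^{n-1}H^\vee$ is a connected $\E_n$-coalgebra of finite type. The augmentation ideal of $\pi_0H^\vee$ is nilpotent, so the successive cobar towers converge to the previous bar constructions and give $\Br^{n-1}E^\circ\simeq(H^\vee)^\circ$. Let $e_i\in H$ be the idempotent on which $h$ acts by $i\in\F_p$. The projective resolution $0\to He_1\xrightarrow{\cdot x}He_0\to k$ shows that $k\otimes_Hk\simeq k$. Hence $E$ is $n$-\'etale. It has no coaugmented $\E_{n+1}$-refinement, since $H$ is not commutative.
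\end{example}

\section{Truncated spaces}\label{sec:trunc}

\begin{lemma}\label{lem:KV}
For every $\F_p$-vector space $V$ and $1\le m<n$, the augmented algebra $A(K(V,m))$ is $n$-\'etale.
\end{lemma}

\begin{proof}
Suppose first that $V$ is finite. Then $V$ acts nilpotently on $\F_p[V]$, so $m$ applications of Lemma \ref{lem:EM} give $\Br^mA(K(V,m))\simeq A(V)$. This is a finite product of copies of $\one$, so its bar construction is $\one$.

For infinite $V$ the last application of Lemma \ref{lem:EM} is not available, and we use polynomiality. Let $T_t(V)$ be the tower attached to $k[K(V,m)]$ in the proof of Lemma \ref{lem:etale-def}, and fix $i$ and $t$. The functor $V\mapsto\pi_iT_t(V)$ commutes with filtered colimits. It has a finite filtration whose quotients are subquotients of functors $V\mapsto H_a(K(V^b,m);k)$. The $(a+1)$st cross-effect of such a functor vanishes by the K\"unneth theorem. So $\pi_iT_t$ is polynomial of some degree $d$ in the sense of Eilenberg and Mac Lane.

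By the finite case there is a $u\ge t$ such that $\pi_iT_u\to\pi_iT_t$ vanishes on $\F_p^d$. The image of this transformation has degree at most $d$ and vanishes on $\F_p^d$. By the cross-effect decomposition it vanishes on all finite $V$, and hence on all $V$. So $\{\pi_iT_t(V)\}$ is pro-trivial.
\end{proof}

\begin{proposition}\label{prop:trunc}
Let $Z$ be an $(n-1)$-truncated $\F_p$-nilpotent space. Then $Z\to R_nZ$ is an equivalence, and $A(Z)$ is everywhere $n$-\'etale.
\end{proposition}

\begin{proof}
\textbf{Step (1):} Eilenberg--Mac Lane spaces.
Let $K=K(V,m)$ with $1\le m<n$. The group structure of $K$ makes $A=A(K)$ a Hopf algebra, with coproduct $\Delta$, counit $\epsilon$ and antipode $S$. For $f\in R_nA$ consider the $\E_n$-map $\tau_f=(f\otimes\mathrm{id})\Delta\colon A\to A$. It satisfies $\epsilon\tau_f\simeq f$ as $\E_n$-maps. It is invertible, since $\tau_{fS}$ is an inverse in the homotopy category of $\C$. Thus $(A,f)\simeq(A,\epsilon)$, and $A$ is everywhere $n$-\'etale by Lemma \ref{lem:KV}.

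Lemma \ref{lem:product}(1) now gives $R_n(K^a)\simeq(R_nK)^a$. Let $\mathcal K$ be the full subcategory of $\E_n$-coalgebras spanned by the $k[K^a]$ for $a\ge0$. By \eqref{eq:maps} its symmetric monoidal structure is cartesian. Hence $\cCAlg(\mathcal K)\to\mathcal K$ is an equivalence \cite[Corollary 2.4.3.10]{HA}. By additivity, $\cCAlg(\mathcal K)$ is a full subcategory of $\cCAlg_k$. It contains $k$ and $k[K]$, so $R_\infty K\simeq R_nK$. Finally, $K\simeq R_\infty K$ by \cite[Theorem 1.2]{BB}.

\textbf{Step (2):} Induction.
By (T1) it suffices to treat a fibration $K\to Z'\to Z$, where $K$ is as above and the proposition holds for $Z$. Lemmas \ref{lem:EM} and \ref{lem:product}(2) give a fiber sequence $R_nK\to R_nZ'\to R_nZ$. Therefore $Z'\simeq R_nZ'$. In particular $R_nZ'$ is connected, so \'etaleness need only be checked at the base point. There it follows from Lemma \ref{lem:two-of-three}(1).
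\end{proof}

\section{Highly connected spaces}\label{sec:conn}

\begin{proposition}\label{prop:conn}
If $F$ is a pointed $(n-1)$-connected space, then $R_nF$ is $(n-1)$-connected.
\end{proposition}

\begin{proof}
We build $A=A(F)$ from cells. Work with increasingly filtered objects $\mathrm{Fun}(\mathbb N,\C)$ under Day convolution. The sequence $\tilde A=(\one\to A=A=\cdots)$ is a filtered augmented commutative algebra with colimit $A$. For $X\in\C$ let $X\langle r\rangle$ be the filtered object which is $0$ below filtration $r$ and $X$ from there on.

We construct filtered augmented $\E_n$-algebras $\one=M_0\to M_1\to\cdots\to\tilde A$ such that $M_r\to\tilde A$ is an equivalence in filtrations at most $r$. Given $M_{r-1}$, let $X_r$ be the fiber of $M_{r-1}(r)\to\tilde A(r)$, and put
\[ M_r=M_{r-1}\amalg_{\Free(X_r\langle r\rangle)}\one. \]
In filtrations at most $r$ this pushout is the cofiber of $X_r\langle r\rangle\to M_{r-1}$, which gives the required property. Indeed, by taking a simplicial resolution it suffices to check this with $M_{r-1}$ replaced by $\Free(X_r\langle r\rangle\oplus X')$, where $X'(0)=0$. In that case it holds because all products involving $X_r\langle r\rangle$ begin in filtration above $r$.

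We have $\colim M_r\simeq\tilde A$. Applying $Q\circ\gr$ to the pushouts shows that the weight $r$ part of $Q(\gr\tilde A)$ is $\Sigma X_r$. By (K1), the weight $r$ part of $\Br^n(\gr\tilde A)$ is $\Sigma^{n+1}X_r$.

Call a graded augmented algebra \emph{$d$-good} if it is $\one$ in weight zero and each part of positive weight has the form $N^\circ$ with $N$ $d$-connective. If $B$ is $d$-good with $d\ge1$, then $\Br B$ is $(d-1)$-good. Indeed, its part of a given positive weight is a finite extension of objects $(\Sigma^{-q}N_1\otimes\dots\otimes N_q)^\circ$, with $q\ge1$ and each $N_i$ $d$-connective. Since $\gr\tilde A$ is $n$-good, we get $X_r\simeq(\Sigma^{n+1}N)^\circ$ with $N$ connective. So $\Map(X_r,\one)$ is $n$-connected.

Now forget the filtrations by taking colimits. We obtain $R_nF=\lim_rR_nM_r$, with $R_nM_0=*$ and fiber sequences $R_nM_r\to R_nM_{r-1}\to\Map(X_r,\one)$. Every term of this tower is $(n-1)$-connected and every map is surjective on $\pi_n$. So the limit is $(n-1)$-connected.
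\end{proof}

\begin{construction}\label{con:D}
Let $m\ge n$, put $e=m-n$, and let $F$ be pointed and $(m-1)$-connected. Lemma \ref{lem:EM} gives $\Br^{n-1}A(F)\simeq A(\Omega^{n-1}F)$. The skeleta of the last bar construction give a natural tower of $k$-modules $D_t(F)$ with $D_0=0$ and
\[ \Br^nA(F)\simeq\one\oplus\colim_tD_t(F)^\circ,\qquad \mathrm{fib}(D_t\to D_{t-1})\simeq L^{\otimes t},\qquad L=\Sigma^{-1}\tilde k[\Omega^{n-1}F]. \]
The module $L$ is $e$-connective, with $\pi_eL=k\otimes H_m(F)$. So there are exact sequences
\begin{equation}\label{eq:layers}
\pi_eL^{\otimes t}\to\pi_eD_t\to\pi_eD_{t-1}\to0.
\end{equation}
For $t\ge2$ the left term is $(\pi_0L)^{\otimes t}$ if $e=0$, and zero otherwise. By (K1) and (K2) there is a natural equivalence of pointed spaces
\begin{equation}\label{eq:loops}
\Omega^nR_nF\simeq\Map^{\aug}_{\E_n}(A(F),\one^{S^n})\simeq\Map(\Sigma^nQA(F),\one)\simeq\Omega^\infty\lim_tD_t(F).
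\end{equation}
Together with Proposition \ref{prop:conn}, this shows that $R_nF$ is $(m-1)$-connected. Projection to $D_1=L$ defines a natural surjection
\[ \theta\colon\pi_mR_nF\to k\otimes H_m(F). \]
\end{construction}

\begin{lemma}\label{lem:theta}
The map $\theta$ is a homomorphism. There is an $\F_p$-line $\ell\subset k$, independent of $F$, such that $\theta$ carries the image of $\pi_mF$ into $\ell\otimes H_m(F)$.
\end{lemma}

\begin{proof}
For $x,y\in\pi_mR_nF$ consider $z=i_1(x)\,i_2(y)\in\pi_mR_n(F\vee F)$, where $i_1,i_2$ are the inclusions. Naturality for the two collapse maps gives $\theta(z)=(\theta x,\theta y)$. Naturality for the fold map then gives $\theta(xy)=\theta x+\theta y$.

For $F=S^m$, the class of the identity is sent to some $c\in k$. By naturality, the composite $\pi_mF\to k\otimes H_m(F)$ is always $c$ times the Hurewicz map. Take for $\ell$ a line containing $c$.
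\end{proof}

\begin{proposition}\label{prop:defect}
Let $m\ge n$, and let $\{F_s\}$ be a tower of pointed $(m-1)$-connected spaces. Put $W_s=H_m(F_s)$, and consider $\eta\colon\lim F_s\to\lim R_nF_s$.
\begin{enumerate}
\item If $m\ge2$ and $\eta$ is surjective on $\pi_{m-1}$, then $\{W_s\}$ is ML.
\item If $\{W_s\}$ is ML and $\eta$ is surjective on $\pi_m$, then $\{W_s\}$ is pro-trivial.
\item If $m=n\ge2$ and $\{\pi_nF_s\}$ is ML, then the source and target of $\eta$ are $(n-1)$-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On $\pi_{m-1}$, the map $\eta$ is the first map in
\[ \limone\pi_mF_s\to\limone\pi_mR_nF_s\xrightarrow{\theta}\limone\,(k/\ell)\otimes W_s. \]
The second map is surjective, and the composite is zero by Lemma \ref{lem:theta}. So the last group vanishes. As $k/\ell$ is infinite-dimensional over $\F_p$, the claim follows from (T4).

(2) By \eqref{eq:layers} and induction on $t$, each tower $\{\pi_eD_t(F_s)\}_s$ is ML. The transition maps in $t$ are surjective, so the diagonal tower $P_s=\pi_eD_s(F_s)$, $s\ge1$, is ML too. It surjects levelwise onto $\{k\otimes W_s\}$. By \eqref{eq:loops} and the Milnor sequence, $\pi_m\lim R_nF_s$ surjects onto $\lim P_s$. Hence its image in $k\otimes W_s$ is $k\otimes W_s'$, where $W_s'\subseteq W_s$ is the stable image. If $\eta$ is surjective on $\pi_m$, then Lemma \ref{lem:theta} gives $k\otimes W_s'\subseteq\ell\otimes W_s$. This forces $W_s'=0$.

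(3) Let $T_s'\subseteq\pi_nF_s$ be the stable image, and replace $F_s$ by the fiber of $F_s\to K(\pi_nF_s/T_s',n)$. By (T3) this changes neither $\lim F_s$ nor $\colim A(F_s)$, and so it does not change $\lim R_nF_s$. The transition maps are now surjective on $\pi_n$, and hence on each $\pi_0L^{\otimes t}$. So the fiber of $\lim_tD_t(F_{s+1})\to\lim_tD_t(F_s)$ is the limit of a tower with connective layers, and is connective. By \eqref{eq:loops} the maps $\pi_nR_nF_{s+1}\to\pi_nR_nF_s$ are surjective. Both $\limone$ terms therefore vanish.
\end{proof}

\section{Main results}\label{sec:main}

We first compare $\hat Y$ with $R_nY$ for an arbitrary connected space.

\begin{theorem}\label{thm:general}
Let $Y$ be a pointed connected space with an $\F_p$-tower $\{Y_s\}$. The map $Y\to R_nY$ factors through a map $\eta\colon\hat Y\to R_nY$, and the following hold.
\begin{enumerate}
\item The map $\eta$ is bijective on $\pi_j$ for $j\le n-2$. For $n\ge2$, it is bijective on $\pi_{n-1}$ if and only if $\{\pi_nY_s\}$ is ML.
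\item The following are equivalent:
\begin{enumerate}
\item $\{\pi_jY_s\}$ is pro-trivial for all $j\ge n$;
\item $A(Y)$ is $n$-\'etale;
\item $\eta$ is an equivalence;
\item $\eta$ has a pointed section.
\end{enumerate}
\end{enumerate}
In particular, $Y\to R_nY$ is an equivalence if and only if $Y\simeq\hat Y$ and these conditions hold.
\end{theorem}

\begin{proof}
Since $A(Y)\simeq\colim A(Y_s)$, we have $R_nY\simeq\lim R_nY_s$. This defines $\eta$. Let $Z_s=\tau_{<n}Y_s$, and let $F_s$ be the fiber of $Y_s\to Z_s$. Proposition \ref{prop:trunc} and Lemmas \ref{lem:EM} and \ref{lem:product}(2) give fiber sequences $R_nF_s\to R_nY_s\to Z_s$. So $\eta$ is a map over the $(n-1)$-truncated space $\lim Z_s$, and on fibers it is
\[ \eta'\colon\lim F_s\to\lim R_nF_s. \]

(1) By Proposition \ref{prop:conn}, the fibers on both sides are limits of towers of $(n-1)$-connected spaces, so they are $(n-2)$-connected. This gives the first claim. For $n\ge2$, the groups $\pi_{n-1}\hat Y$ and $\pi_{n-1}R_nY$ are extensions of $\pi_{n-1}\lim Z_s$ by $\pi_{n-1}$ of the respective fibers. The second claim thus follows from Proposition \ref{prop:defect}(1) and (3), together with Lemma \ref{lem:groups}.

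(2) Assume (a). By (T3) we have $\hat Y\simeq\lim Z_s$ and $A(Y)\simeq\colim A(Z_s)$. Proposition \ref{prop:trunc} then gives (b) and (c), and (c) implies (d).

Suppose that (a) fails, first in degree $m\ge n$. By (T3) we may replace $F_s$ by its $(m-1)$-connected cover without changing $\eta'$ or $\colim A(F_s)$. By Lemma \ref{lem:groups}, the tower $W_s=H_m(F_s)$ is not pro-trivial. Lemma \ref{lem:two-of-three}(1) and Construction \ref{con:D} give
\[ \Br^nA(Y)\simeq\colim_s\Br^nA(F_s)\simeq\one\oplus\colim_sD_s(F_s)^\circ. \]
Since $\pi_{m-n}D_s(F_s)$ surjects onto $k\otimes W_s$, condition (b) fails.

If (d) held, then $\eta'$ would have a pointed section. The tower $\{W_s\}$ would be ML: for $m\ge2$ by Proposition \ref{prop:defect}(1), and for $m=1$ because it is pro-isomorphic to $H_1(Y)$. This contradicts Proposition \ref{prop:defect}(2).

For the last sentence, note that (d) holds whenever $Y\to R_nY$ is an equivalence.
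\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ff}]
By \eqref{eq:maps}, everything concerns the map $Y\to R_nY$.

\textbf{Step (1):} Reduction to the connected case.
For a set $S$, the space $R_nS$ is the set $S$ of grouplike elements of $k[S]$. So we have a map $R_nY\to\pi_0Y$. Its fiber over a component $Y'$ is a fiber of the map $R_nY\to R_nS^0$ induced by the characteristic function of $Y'$. The algebra $A(S^0)=\one\times\one$ is everywhere $n$-\'etale, so this fiber is $R_nY'$ by Lemma \ref{lem:product}(2). Thus $R_n$ preserves disjoint unions, and we may take $Y$ pointed and connected.

Now $Y\simeq\hat Y$, so Theorem \ref{thm:general} proves part (1). It also reduces part (2) to the claim that $A(Y)$ is $n$-\'etale if and only if $Y\in\mathcal S_n$. Condition (a) of that theorem forces $Y$ to be $(n-1)$-truncated, so we assume this. The case $n=1$ is then trivial, and we let $n\ge2$.

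\textbf{Step (2):} Eilenberg--Mac Lane spaces.
Let $\pi$ be any abelian group and $m\ge1$. Put $K_s=\Omega^\infty\Sigma^m(\pi\otimes^{\mathbb L}\Z/p^s)$. The fibers of $K(\pi,m)\to K_s$ are copies of $K(\pi,m)$, with multiplication by $p$ as transition maps. On the Hopf algebra $H_*(K(\pi,m))$, multiplication by $p^j$ acts as the $p^j$th convolution power of the identity. Write the identity as $u+N$, where $u$ is the convolution unit. This power is then $u+N^{*p^j}$, which vanishes in degrees strictly between $0$ and $p^j$. So the fibers have pro-trivial reduced homology, and the Serre spectral sequence shows that $\{K_s\}$ is an $\F_p$-tower.

The homotopy groups of $K_s$ are $\pi/p^s$ in degree $m$ and $\pi[p^s]$ in degree $m+1$. On the latter the transition maps are multiplication by $p$, so this tower is pro-trivial exactly when $\pi$ has bounded $p$-torsion. By Theorem \ref{thm:general}, the algebra $A(K(\pi,m))$ is always $(m+2)$-\'etale. It is $(m+1)$-\'etale if and only if $\pi$ has bounded $p$-torsion.

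\textbf{Step (3):} The general case.
Apply Step (2) and Lemma \ref{lem:two-of-three}(1) to a principal refinement of the Postnikov tower. This shows that $A(Z)$ is $(m+2)$-\'etale for every connected $m$-truncated nilpotent space $Z$. Taking $Z=\tau_{\le n-2}Y$, we see that $A(Y)$ is $n$-\'etale if and only if $A(K(\pi_{n-1}Y,n-1))$ is. This settles the case $n\ge3$.

Let $n=2$, and let $G=\pi_1Y$ have upper central series $1=G_0\subseteq G_1\subseteq\cdots$. The group $G_{i+1}/G_i$ embeds in $\mathrm{Hom}(G,G_i/G_{i-1})$. Hence bounded $p$-torsion for $G$, for $G_1$, and for all the $G_{i+1}/G_i$ are equivalent conditions. If they hold, then $A(BG)$ is $2$-\'etale by Step (2) and Lemma \ref{lem:two-of-three}(1). Conversely, if $A(BG)$ is $2$-\'etale, then Lemma \ref{lem:two-of-three}(2) gives
\[ \Br^2A(BG_1)\simeq\Br^3A(B(G/G_1))\simeq\one. \]
So $G_1$ has bounded $p$-torsion by Step (2).
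\end{proof}

It remains to determine the essential images. We first resolve a coalgebra by a tower of spaces, and then show that the tower converges when its limit is nilpotent. The resolution is a truncated form of the one in the proof of \cite[Theorem 8.2]{BB}, without simple connectivity. It uses the following two facts.
\begin{itemize}
\item[(S1)] The homotopy groups of $k[X]$ are solvable for every space $X$ \cite[Corollary 3.11]{BB}. By definition, so are their Frobenius-compatible quotients.
\item[(S2)] Let $E\in\cCAlg_k$ and $i\ge1$. If $\pi_{i-1}E$ and $\pi_iE$ are solvable, then there are an $\F_p$-vector space $V$ and a map $E\to k[K(V,i)]$ which is bijective on $\pi_i$ \cite[Lemmas 3.6 and 7.11]{BB}.
\end{itemize}

\begin{proposition}\label{prop:resolution}
Let $1\le n\le\infty$. Let $E\in\cCAlg_k$ be connective, with $\pi_0E=k$ and $\pi_iE$ solvable for $i<n$. Then there are a tower of $\F_p$-nilpotent spaces $Z_s$ and compatible maps $E\to k[Z_s]$ such that
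\begin{enumerate}
\item $\pi_jZ_s$ is trivial for $j\ge n$, and the transition maps are surjective on $\pi_1$;
\item $\pi_iE\to H_i(Z_s;k)$ is injective for $i<n$, and its cokernels form a pro-trivial tower for $i\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the K\"unneth theorem, $A(\prod_iK(V_i,i))$ is the coproduct of the commutative algebras $A(K(V_i,i))$. So (S2) gives a map $E\to k[Z_0]$, with $Z_0=\prod_{1\le i<n}K(V_i,i)$, which is injective on $\pi_i$ for $i<n$ and surjective on $\pi_1$.

Suppose given $E\to k[Z_s]$ with these two properties, and form the pushout $E'=k\amalg_Ek[Z_s]$. For $1\le i\le n$, the group $\pi_iE'$ is the cokernel of $\pi_iE\to H_i(Z_s;k)$. It is solvable by (S1), and it vanishes for $i=1$. By (S2) there is a map $E'\to k[K]$, with $K=\prod_{2\le i\le n}K(V_i',i)$, which is injective on $\pi_i$ for $i\le n$ and surjective on $\pi_2$. By \cite[Theorem 1.2]{BB}, the maps $k\to k[K]$ and $k[Z_s]\to k[K]$ come from a point of $K$ and a map $Z_s\to K$. Let $Z_{s+1}$ be the fiber over this point.

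Since $K$ is simply connected, $Z_{s+1}$ is $\F_p$-nilpotent and (1) holds. By Lemma \ref{lem:EM}, the map from $E$ lifts to $k[Z_{s+1}]$. The lift is again injective on $\pi_i$ for $i<n$. It is surjective on $\pi_1$, because $H_2(Z_s)\to H_2(K)$ is surjective and so $H_1(Z_{s+1})\cong H_1(Z_s)$ by the Serre exact sequence. Finally, for $1\le i\le n$ the image of $H_i(Z_{s+1};k)$ in $H_i(Z_s;k)$ dies in $H_i(K;k)$. It therefore lies in the image of $\pi_iE$, so the transition maps between the cokernels are zero.
\end{proof}

\begin{proposition}\label{prop:converge}
Let $\{Z_s\}$ be a tower of $\F_p$-nilpotent spaces whose transition maps are surjective on $\pi_1$, and suppose that each $\{H_i(Z_s;k)\}$ is pro-constant. Put $Y=\lim Z_s$.
\begin{enumerate}
\item If $Y$ is nilpotent, then $\{Z_s\}$ is an $\F_p$-tower for $Y$.
\item If $\{H_1(Z_s)\}$ is pro-trivial, then $Y$ is simply connected.
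\end{enumerate}
\end{proposition}

\begin{proof}
The space $Y$ is connected and $p$-complete. Choose a base point. The group $\pi=\pi_1Y$ surjects onto each $\pi_1Z_s$.

(1) The fibers $F_s$ of $Y\to Z_s$ are connected, nilpotent and $p$-complete, and $\lim F_s\simeq*$. There is a tower of Serre spectral sequences
\[ H_a(Z_s;\tilde H_b(F_s))\Longrightarrow H_{a+b+1}(Z_s,Y). \]
So it suffices to show that every tower $\{\tilde H_b(F_s)\}$ is pro-trivial. Suppose that this first fails for $b=m$, and put $W_s=H_m(F_s)$.

The spectral sequences show that the tower of coinvariants $\{(W_s)_\pi\}$ is pro-isomorphic to $\{H_{m+1}(Z_s,Y)\}$. By the long exact sequence, the latter becomes pro-constant after tensoring with $k$, so it is ML. Each $W_s$ is a nilpotent $\pi$-module. By Lemma \ref{lem:groups}, the tower $\{W_s\}$ is ML.

Let $G_s$ be the $s$th stage of the Bousfield--Kan tower of $F_s$. By (T2) and cofinality of the diagonal, $\lim G_s\simeq\lim F_s\simeq*$, and $\{F_s\}\to\{G_s\}$ is a pro-isomorphism on homology. By Lemma \ref{lem:hurewicz}, the tower $\{\pi_mG_s\}$ is ML and not pro-trivial, so its limit is nontrivial. This limit is a quotient of $\pi_m\lim G_s$, a contradiction.

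(2) The tower $\{\pi_1Z_s\}$ is pro-trivial by Lemma \ref{lem:groups}. Its maps are surjective, so each $Z_s$ is simply connected. Since $\{H_2(Z_s)\}$ is ML, the same lemma shows that $\{\pi_2Z_s\}$ is ML. Hence $\pi_1Y=\limone\pi_2Z_s=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char-infty}]
Fully faithfulness and the necessity of the conditions follow from \cite[Theorem 1.2]{BB} and (S1).

For sufficiency, suppose first that $\pi_0E=k$. Proposition \ref{prop:resolution} with $n=\infty$ gives $E^\circ\simeq\colim A(Z_s)$. So the tower has pro-constant homology, and
\[ \Map_{\E_\infty}(k,E)\simeq\lim R_\infty Z_s\simeq\lim Z_s=Y. \]
By (3) and Proposition \ref{prop:converge}(1), we get $A(Y)\simeq E^\circ$, that is, $k[Y]\simeq E$. If $\pi_1E=0$, then (3) holds by Proposition \ref{prop:converge}(2).

In general, $\pi_0E$ is an ordinary cocommutative coalgebra. It equals $k\otimes V$, where $V$ is the $\F_p$-space of $v$ with $\mathfrak F(v)=1\otimes v$ \cite[Lemma 3.6]{BB}. The Frobenius is dual to the $p$th power map \cite[Remarks 3.9 and 3.10]{BB}. So the functionals $f$ with $f(V)\subseteq\F_p$ satisfy $f^p=f$, and they separate the points of $\pi_0E$. The dual of an irreducible component of $\pi_0E$ is a local algebra, in which all solutions of $f^p=f$ are scalars. Hence every component is one-dimensional, and $\pi_0E=k[S]$ for a set $S$.

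Inverting the idempotents attached to the points $x\in S$ gives monomorphisms of coalgebras $E_x\to E$ \cite[Remark 6.6 and Lemma 6.7]{BB}. Each $\pi_iE$ is a $k[S]$-comodule, so $\coprod_xE_x\simeq E$. Every $E_x$ inherits (1)--(3) and has $\pi_0E_x=k$. It is therefore the chains on some $Y_x\in\Nil$, and $E\simeq k[\coprod_xY_x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char-n}]
The conditions are necessary by Theorems \ref{thm:ff} and \ref{thm:general} and by (S1).

Conversely, assume (1) and (2). By Theorem \ref{thm:auto} we may regard $E$ as a connected $\E_\infty$-coalgebra. Take the tower $\{Z_s\}$ of Proposition \ref{prop:resolution}, pointed by means of the coaugmentation of $E$. We obtain a map of augmented commutative algebras
\[ B=\colim A(Z_s)\longrightarrow E^\circ. \]
By Proposition \ref{prop:resolution}(2), its cofiber $N$ in $B$-modules lies in $\C^{\ge n}$. We claim that $N=0$.

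Both algebras are $n$-\'etale, the first by Proposition \ref{prop:trunc}. Since $\Br^n$ preserves pushouts, $B'=\one\otimes_BE^\circ$ is $n$-\'etale as well. Its augmentation ideal is $\one\otimes_BN$, which lies in $\C^{\ge n}$ by Lemma \ref{lem:nakayama}(1). By Lemma \ref{lem:nakayama}(3), the augmentation ideal of $\Br^jB'$ lies in $\C^{\ge n-j}$ for $j\le n$, and descending induction from $j=n$ shows that it is zero. So $\one\otimes_BN=0$, and $N=0$ by Lemma \ref{lem:nakayama}(2).

Thus $E^\circ\simeq\colim A(Z_s)$. The tower has pro-constant homology, and Proposition \ref{prop:trunc} gives $\Map_{\E_n}(k,E)\simeq\lim Z_s=Y$. If $\pi_1E=0$, then $Y$ is simply connected by Proposition \ref{prop:converge}(2), so (3) holds. Under (3), Proposition \ref{prop:converge}(1) gives $k[Y]\simeq E$. Then $Y\in\Nil$ and $A(Y)$ is $n$-\'etale, so $Y\in\mathcal S_n$ by Theorems \ref{thm:general} and \ref{thm:ff}.
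\end{proof}

\end{document}
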